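# A short entropy proof of phase retrieval from coded diffraction patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross, Krahmer and Kueng proved that PhaseLift recovers a fixed signal in $\mathbb C^d$ from $O(\log^2 d)$ random coded diffraction patterns. Huang and Li recently reduced this to the optimal $O(\log d)$. We give a short, self-contained proof of both theorems. It uses no dual certificate, golfing scheme, truncation or concentration inequality. We reveal the masks one at a time and follow the minimum of a strongly convex function over the error directions that remain undetected.

## 1. Introduction

Let $d\ge2$, $\zeta=e^{2\pi\mathrm i/d}$, and $f_k=(\zeta^{jk})_{j=1}^d$ for $1\le k\le d$. A *mask* is a matrix $D=\operatorname{diag}(\epsilon_1,\dots,\epsilon_d)$ whose entries are independent copies of a real or complex random variable $\epsilon$. We assume that

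$$
\mathbb E\epsilon=0,\qquad |\epsilon|\le b,\qquad \mathbb E|\epsilon|^2=\nu>0,\qquad \mathbb E|\epsilon|^4=2\nu^2,
$$

and that either $d$ is odd or $\mathbb E\epsilon^2=0$. Put $\kappa=b^2/\nu$. Since $2\nu^2\le b^2\nu$, we have $\kappa\ge2$.

Fix a unit vector $x\in\mathbb C^d$. For independent masks $D_1,\dots,D_L$ we observe $y_{k,l}=|f_k^*D_lx|^2$. PhaseLift [4] looks for a Hermitian matrix $X$ with

$$
X\succeq0,\qquad f_k^*D_lXD_l^*f_k=y_{k,l}\quad(1\le k\le d,\ 1\le l\le L). \tag{1}
$$

**Theorem.** *The matrix $xx^*$ is the only solution of (1), except with probability at most*

$$
25\,d^3\exp\left(-\frac{L}{2^{15}\kappa^4}\right).
$$

### Previous results

- Candès, Li and Soltanolkotabi [3] proved recovery from $O(\log^4d)$ masks.
- Gross, Krahmer and Kueng [6, Theorem 1] treat odd $d\ge3$ and real $\epsilon$ with $\mathbb E\epsilon^3=0$. They add the constraint $\operatorname{tr}X=1$ to (1). For $\omega\ge1$ they prove recovery with probability at least $1-e^{-\omega}$ when $L\ge C\omega\log^2d$, where $C=O(\kappa^4\log^2\kappa)$. They also show that order $\log d$ masks can be necessary.
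- Huang and Li [7] proved the optimal rate for symmetric $\epsilon$, again with the trace constraint. They obtain probability at least $1-d^{-\omega}$ when $L\ge C\omega\log d$, with $C$ of the same order.
- Cai, Jin, Wu and Xia [2] proved stability under noise at this rate, without the trace constraint, for symmetric $\epsilon$ with $\mathbb E\epsilon^2=0$.

All four proofs establish injectivity on the tangent space at $xx^*$ and then construct an approximate dual certificate by Gross's golfing scheme [5]. In [6] this takes four concentration inequalities, an operator variance computation, truncated measurement operators with bias estimates, and a two-stage randomized construction. The proof in [7] refines the truncation and the batch sizes.

### What is new

The contribution is the proof. It replaces all of the steps just listed, including tangent-space injectivity, by one inequality about a single mask (Proposition 3). Its only inputs are the second and fourth moments of a scalar quadratic form and the classical strong concavity of entropy. Both are proved below.

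The Theorem contains [6, Theorem 1] at full strength. For $d\ge3$ and $\omega\ge1$,

$$
\omega+\log(25d^3)\le\omega+6\log d\le7\omega\log^2d .
$$

So $L\ge2^{18}\kappa^4\omega\log^2d$ gives failure probability at most $e^{-\omega}$. When $xx^*$ is the only solution of (1), it remains so after adding the trace constraint or a trace-norm objective, and it determines $x$ up to a global phase.

Similarly, $25d^3\le d^8$ for $d\ge2$, so $L\ge2^{19}\kappa^4\omega\log d$ gives failure probability at most $d^{-\omega}$. This is the theorem of [7], to whom the optimal rate is due. Compared with [6, 7], we also remove the factor $\log^2\kappa$, the trace constraint, and the third-moment or symmetry assumption.

### The idea

A wrong solution of (1) gives an error direction that no mask detects. After scaling, this direction lies in one of $4d+1$ compact convex sets. On each set we follow the minimum of a strongly convex potential over the part not yet detected.

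The current minimizer is independent of the next mask. That mask therefore has a good chance of detecting it, and with it a whole trace-norm ball. By strong convexity the minimum rises, first additively and then geometrically. The potential takes values in $[-\log d,2d]$, so after $O(\log d)$ masks nothing is left.

The ingredients have precedents. Entropy is a standard potential in online learning of density matrices [1, 10]. Geometric progress from fresh randomness underlies both golfing [5] and the randomized Kaczmarz method [9]. Second and fourth moments are used in [8] to show that a quantum measurement detects a fixed matrix.

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_1$ for the trace norm. Logarithms are natural. Rescaling $\epsilon$ does not change the solutions of (1), so from now on $\nu=1$ and $|\epsilon|^2\le\kappa$.

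## 2. Two lemmas

For a mask $D$ and a Hermitian matrix $Z$, put

$$
N_D(Z)=\frac1d\sum_{k=1}^d|f_k^*DZD^*f_k|,\qquad r(Z)=\sqrt{\|Z\|_F^2+(\operatorname{tr}Z)^2}.
$$

Then $N_D$ is a seminorm. Its kernel is the subspace of matrices that $D$ does not detect.

**Lemma 1.** *For every fixed Hermitian $Z$,*

$$
N_D(Z)\le\kappa\|Z\|_1\qquad\text{and}\qquad \mathbb E\,N_D(Z)\ge\frac{r(Z)}{26\kappa}.
$$

*Proof.* Parseval's identity gives $N_D(vv^*)=\|Dv\|^2\le\kappa\|v\|^2$. The first bound follows from the spectral decomposition of $Z$.

For the second, let $k$ be uniform on $\{1,\dots,d\}$ and independent of $D$. Then $\mathbb E N_D(Z)=\mathbb E|q|$, where

$$
q=f_k^*DZD^*f_k=\operatorname{tr}Z+\sum_{i,j}Z_{ij}\chi_{ij},\qquad \chi_{ij}=(\epsilon_i\bar\epsilon_j-\delta_{ij})\,\zeta^{k(j-i)}.
$$

*Second moment.* Each $\chi_{ij}$ has mean $0$ and variance $1$. If $\{i,j\}\ne\{i',j'\}$, some index lies in only one of the two sets. Averaging over the corresponding mask entry shows that $\chi_{ij}$ and $\chi_{i'j'}$ are orthogonal. For $i\ne j$ we also have

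$$
\mathbb E\,\chi_{ij}\overline{\chi_{ji}}=|\mathbb E\epsilon^2|^2\;\mathbb E\,\zeta^{2k(j-i)}=0,
$$

because $d$ is odd or $\mathbb E\epsilon^2=0$. Hence $\mathbb Eq^2=r(Z)^2$.

*Fourth moment.* Let $\eta_j$ be independent and centered, with $\mathbb E|\eta_j|^2=1$ and $\mathbb E|\eta_j|^4\le B$, where $B\ge3$. For fixed vectors $v_j$,

$$
\mathbb E\Big\|\sum_j\eta_jv_j\Big\|^4\le B\sum_j\|v_j\|^4+3\sum_{i\ne j}\|v_i\|^2\|v_j\|^2\le B\Big(\sum_j\|v_j\|^2\Big)^2, \tag{2}
$$

since every term of the expansion in which some index occurs exactly once has mean zero.

Condition on $k$, and put $\alpha^2=\sum_j|Z_{jj}|^2$ and $\beta^2=\sum_{i\ne j}|Z_{ij}|^2$. By (2) with $\eta_j=|\epsilon_j|^2-1$ and $B=\kappa^2$, the diagonal sum $\sum_jZ_{jj}\chi_{jj}$ has $L^4$ norm at most $\sqrt\kappa\,\alpha$.

For the off-diagonal sum we use the standard decoupling identity. This sum is $4$ times the average, over all $J\subseteq\{1,\dots,d\}$, of

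$$
q_J=\sum_{i\in J}\epsilon_i\sum_{j\notin J}Z_{ij}\zeta^{k(j-i)}\bar\epsilon_j .
$$

Apply (2) with $B=3$, first to the variables in $J$ and then to those outside $J$:

$$
\mathbb E|q_J|^4\le3\,\mathbb E\Big(\sum_{i\in J}\Big|\sum_{j\notin J}Z_{ij}\zeta^{k(j-i)}\bar\epsilon_j\Big|^2\Big)^2\le9\beta^4 .
$$

These bounds hold for every $k$. The triangle and Cauchy–Schwarz inequalities now give

$$
\|q\|_{L^4}\le|\operatorname{tr}Z|+\sqrt\kappa\,\alpha+4\sqrt3\,\beta\le\sqrt{\kappa+49}\;r(Z)\le\sqrt{26\kappa}\;r(Z).
$$

Hölder's inequality $\|q\|_{L^2}^3\le\|q\|_{L^1}\|q\|_{L^4}^2$ completes the proof. ∎

For $W\succeq0$ let $S(W)=-\operatorname{tr}(W\log W)$, with $0\log0=0$. The next lemma is a well-known form of the quantum Pinsker inequality (see [11]). We include a proof for completeness.

**Lemma 2.** *If $W_0,W_1\succeq0$ have trace at most $1$, then*

$$
S\Big(\frac{W_0+W_1}2\Big)\ge\frac{S(W_0)+S(W_1)}2+\frac18\|W_1-W_0\|_1^2 .
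$$

*Proof.* By continuity we may assume $W_0,W_1\succ0$. Put $H=W_1-W_0$, $W_t=W_0+tH$ and $g(t)=-S(W_t)$. It suffices to show that $g''(t)\ge\|H\|_1^2$ on $[0,1]$.

We have $g'(t)=\operatorname{tr}H+\operatorname{tr}(H\log W_t)$ and $\log W=\int_0^\infty\big((1+s)^{-1}I-(W+sI)^{-1}\big)\,ds$. In an eigenbasis of $W_t$, with eigenvalues $w_i$, this gives

$$
g''(t)=\sum_{i,j}|H_{ij}|^2\int_0^\infty\frac{ds}{(w_i+s)(w_j+s)}\ge\sum_{i,j}\frac{2|H_{ij}|^2}{w_i+w_j},
$$

where the last step is the AM–GM inequality. Choose a unitary $U$ with $\operatorname{tr}(U^*H)=\|H\|_1$. By Cauchy–Schwarz,

$$
\|H\|_1^2\le g''(t)\sum_{i,j}|U_{ij}|^2\,\frac{w_i+w_j}2=g''(t)\operatorname{tr}W_t\le g''(t).\qquad∎
$$

## 3. Proof of the Theorem

### Step 1. Normalizing the error

Let $P=I-xx^*$. Every Hermitian $Z$ equals $x(Zx)^*+(PZx)x^*+PZP$, so

$$
\|Z\|_1\le2\|Zx\|+\|PZP\|_1. \tag{3}
$$

Let $\lambda_1,\dots,\lambda_{4d+1}$ be the real-linear functionals

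$$
\operatorname{tr}(PZP),\qquad\pm\operatorname{Re}(Zx)_j,\qquad\pm\operatorname{Im}(Zx)_j\qquad(1\le j\le d).
$$

For $1\le a\le 4d+1$ define

$$
F_a=\{Z=Z^*:\ PZP\succeq0,\ \ \lambda_a(Z)=1,\ \ \lambda_c(Z)\le1\text{ for all }c\}.
$$

Each $F_a$ is closed and convex. By (3) it is also bounded, hence compact.

Suppose that $X\ne xx^*$ solves (1), and let $Z=X-xx^*$. Then $PZP=PXP\succeq0$ and $N_{D_l}(Z)=0$ for all $l$. Since $Z\ne0$, (3) shows that $\max_a\lambda_a(Z)>0$. Dividing $Z$ by this maximum, we conclude that

$$
F_a\cap\ker N_{D_1}\cap\dots\cap\ker N_{D_L}\ne\emptyset\quad\text{for some }a. \tag{4}
$$

It remains to bound the probability of (4). Fix $F=F_a$ and put $m(Z)=\max(1,\|Zx\|^2)$. Every $Z\in F$ satisfies

$$
\|Zx\|^2\le2d,\qquad\|Z\|_1^2\le9\,m(Z),\qquad r(Z)^2\ge\tfrac12m(Z). \tag{5}
$$

The first bound holds by the definition of $F$, and the second follows from (3). The third is clear if $\|Zx\|\ge1$, since $r(Z)\ge\|Zx\|$. If $\|Zx\|<1$, then $\lambda_a$ must be the functional $\operatorname{tr}(PZP)$, so $1=\operatorname{tr}Z-x^*Zx\le\sqrt2\,r(Z)$.

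### Step 2. The potential

On $F$ define the continuous function

$$
\Phi(Z)=\|Zx\|^2-S(PZP).
$$

The matrix $PZP$ is positive semidefinite, has trace at most $1$, and has a zero eigenvalue. Replacing that eigenvalue by $1-\operatorname{tr}(PZP)$ turns its spectrum into a probability vector of length $d$. Hence $0\le S(PZP)\le\log d$, and

$$
-\log d\le\Phi(Z)\le\|Zx\|^2\le2d. \tag{6}
$$

To treat additive and geometric growth together, let $G(t)=e^{t-1}$ for $t\le1$ and $G(t)=t$ for $t\ge1$. This function is positive, increasing, convex and differentiable, and $G(t)=G'(t)\max(1,t)$. By convexity,

$$
G\big(t+s\max(1,t)\big)\ge(1+s)\,G(t)\qquad(s\ge0). \tag{7}
$$

We measure the size of a compact convex set $K\subseteq F$ by

$$
\mu(K)=\frac1{G(\min_K\Phi)},\qquad\mu(\emptyset)=0 .
$$

By (6),

$$
\frac1{2d}\le\mu(K)\le ed\qquad\text{whenever }K\ne\emptyset. \tag{8}
$$

### Step 3. One mask shrinks every convex set

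**Proposition 3.** *Let $\delta=2^{-15}\kappa^{-4}$. For every fixed compact convex $K\subseteq F$,*

$$
\mathbb E\,\mu(K\cap\ker N_D)\le(1-\delta)\,\mu(K).
$$

*Proof.* Assume $K\ne\emptyset$ and fix a minimizer $Z$ of $\Phi$ on $K$. It does not depend on $D$. So by Lemma 1, (5) and Jensen's inequality, the random variable

$$
\xi=\frac{N_D(Z)^2}{12\kappa^2\,m(Z)}
$$

satisfies

$$
0\le\xi\le1,\qquad\mathbb E\xi\ge\frac1{24\cdot26^2\,\kappa^4}\ge2\delta .
$$

Let $Z'\in K$ and $H=Z'-Z$. The midpoint of $Z$ and $Z'$ lies in $K$. The parallelogram law and Lemma 2 give

$$
\Phi(Z)\le\Phi\Big(\frac{Z+Z'}2\Big)\le\frac{\Phi(Z)+\Phi(Z')}2-\frac14\|Hx\|^2-\frac18\|PHP\|_1^2 .
$$

Rearranging, and using (3) together with $(2s+t)^2\le6s^2+3t^2$, we get

$$
\Phi(Z')-\Phi(Z)\ge\frac12\|Hx\|^2+\frac14\|PHP\|_1^2\ge\frac1{12}\|H\|_1^2 .
$$

Now suppose also that $N_D(Z')=0$. Then $N_D(Z)=N_D(H)\le\kappa\|H\|_1$ by the first bound of Lemma 1, which is deterministic. Therefore

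$$
\Phi(Z')\ge\Phi(Z)+\xi\,m(Z)\ge\Phi(Z)+\xi\max(1,\Phi(Z)),
$$

where the second inequality uses (6). By (7), $G(\Phi(Z'))\ge(1+\xi)\,G(\Phi(Z))$. This holds for every $Z'\in K\cap\ker N_D$, so

$$
\mu(K\cap\ker N_D)\le\frac{\mu(K)}{1+\xi}\le\Big(1-\frac\xi2\Big)\mu(K).
$$

The same bound is trivial if the intersection is empty. Taking expectations proves the claim. ∎

### Step 4. Iteration

Let $K_0=F$ and $K_l=K_{l-1}\cap\ker N_{D_l}$. These sets are compact and convex. Each $\mu(K_l)$ is measurable: by compactness of $F$, the set of $(D_1,\dots,D_l)$ for which $K_l$ meets $\{\Phi\le t\}$ is closed.

The set $K_{l-1}$ depends only on $D_1,\dots,D_{l-1}$. Conditioning on these masks and applying Proposition 3 gives $\mathbb E\mu(K_l)\le(1-\delta)\,\mathbb E\mu(K_{l-1})$. By (8) and Markov's inequality,

$$
\Pr[K_L\ne\emptyset]\le2d\;\mathbb E\mu(K_L)\le2e\,d^2e^{-\delta L}.
$$

Summing over the $4d+1$ sets $F_a$, the event (4) has probability at most

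$$
(4d+1)\cdot2e\,d^2e^{-\delta L}\le25\,d^3e^{-\delta L}.
$$

This proves the Theorem. ∎

## 4. Two remarks

**Other transforms.** The Fourier basis enters only in Lemma 1. There we used Parseval's identity, the fact that its entries have modulus one, and the vanishing of $\mathbb E\chi_{ij}\overline{\chi_{ji}}$ for $i\ne j$. The Theorem therefore holds unchanged for the Fourier transform on any abelian group of odd order $d$. This removes the coprimality assumption for multidimensional transforms in [6, Corollary 2]. If $\mathbb E\epsilon^2=0$, the Theorem holds for any orthogonal basis whose entries have modulus one.

**Parity.** For real masks, the assumption that $d$ is odd cannot be dropped. If $d$ is even, the orthogonal signals $(e_{d/2}\pm\mathrm i\,e_d)/\sqrt2$ both give the measurement $(\epsilon_{d/2}^2+\epsilon_d^2)/2$ for every mask and every $k$.
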